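\documentclass[reqno,oneside,notitlepage]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Lower scaling bounds for staircase laminates]{A short proof of the lower scaling bounds for laminates of staircase type in linearized elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Machill and R\"uland proved lower scaling bounds for singularly perturbed multi-well energies of staircase type in geometrically linearized elasticity, with Dirichlet or periodic data of any lamination order. We give a short, self-contained proof of these bounds. Each component of the phase indicator is shown to be close to a derivative of a scalar potential. This yields a linear inequality between $L^1$-moduli of continuity, and the bounds follow by one induction over the length scale. No localization in frequency space is needed. With small changes, the argument also covers growth exponents $p\in(1,2)$ and, for Dirichlet data, all bounded Lipschitz domains.
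\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A shape-memory alloy accommodates an imposed strain by mixing several variants of martensite, often in layers within layers \cite{B}. When interfaces carry a small energy, the rate at which the minimal energy vanishes with the interfacial coefficient measures how intricate this mixture has to be. For a family of wells in the geometrically linearized theory, Machill and R\"uland \cite{MR} proved lower bounds in which this rate depends on
\begin{itemize}
\item the order of lamination of the imposed strain,
\item and how many of the lamination steps have only one compatibility direction.
\end{itemize}
Their proof is a bootstrap argument on cones in Fourier space. The purpose of this article is to obtain the same bounds by comparing the phase indicator with its translates.

\subsection{The problem}
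We first recall the wells from \cite{MR}. Let $m\in\N$, and let $\mathcal S_m$ be the set of maps $f\colon\{1,\dots,m\}\to\{1,2\}$ which never take the value $1$ at two consecutive integers. For $f\in\mathcal S_m$ put
\[
s_0:=0,\qquad s_j:=f(1)+\dots+f(j),\qquad a_j:=s_{j-1}+1 ,
\]
and fix a dimension $d\ge\max\{s_m,2\}$. (Equality holds for the lower bounds in \cite{MR}.) Define diagonal $d\times d$ matrices by
\[
M_j:=\begin{cases}
e_{a_j}\otimes e_{a_j}&\text{if } f(j)=1,\\
e_{a_j}\otimes e_{a_j}-e_{a_j+1}\otimes e_{a_j+1}&\text{if } f(j)=2,
\end{cases}
\qquad J_j:=\frac12\sum_{i=1}^jM_i ,
\]
with $J_0:=0$. The set of wells is $K_m:=\{A_0,\dots,A_m\}$, where $A_0:=0$ and $A_j:=J_{j-1}+M_j$. The step $j$ is called \emph{degenerate} if $f(j)=1$. If $k_\ell$ of the first $\ell$ steps are degenerate, then
\[
s_\ell=2(\ell-k_\ell)+k_\ell .
\]
The set of laminates of order at most $\ell$ is denoted by $K_m^{(\ell)}$, see Section~\ref{sec:wells}.

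Let $\Omega:=(0,1)^d$. A phase indicator is a map $\chi=\sum_{j=0}^m\chi_jA_j\in BV(\Omega;K_m)$, where $\chi_j$ is the characteristic function of $\{\chi=A_j\}$. For a class $\A$ of displacements we consider
\[
E_\epsilon(u;\chi):=\int_\Omega|\sym\nabla u-\chi|^p\di x+\epsilon\sum_{j=1}^m\|D\chi_j\|_{TV(\Omega)},
\qquad
E_\epsilon(\A):=\inf_{\chi}\inf_{u\in\A}E_\epsilon(u;\chi).
\]
Including $\chi_0$ in the sum, or using $\|D\chi\|_{TV(\Omega)}$ instead, only affects constants.

\subsection{Main result for Dirichlet boundary conditions}
For a symmetric matrix $F$ let
\[
\A_F^{\rm dir}:=\{u\in W^{1,p}_{\rm loc}(\R^d;\R^d):\ u(x)=Fx+b\text{ in }\R^d\setminus\Omega\text{ for some }b\in\R^d\}.
\]
The following is \cite[Theorem~1.7]{MR}, with the dependence of the constant on $F$ made explicit.

\begin{theorem}[Lower bounds in the Dirichlet case]\label{thm:dir}
Let $p\in[2,\infty)$, $f\in\mathcal S_m$, $\ell\in\{1,\dots,m\}$ and $F\in K_m^{(\ell)}\setminus K_m^{(\ell-1)}$. Then, for all $\epsilon\in(0,1)$,
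\[
E_\epsilon(\A_F^{\rm dir})\ge c\,\epsilon^{2p/(2p+s_\ell)},\qquad c:=c_0\dist\big(F,K_m^{(\ell-1)}\big)^{2p},
\]
where $c_0>0$ depends only on $d$ and $p$.
\end{theorem}

As in \cite{MR}, the constant $c$ tends to zero as $F$ approaches $K_m^{(\ell-1)}$. We do not claim that the power of the distance is optimal. The three- and four-well bounds \cite[Theorems~1.2 and~1.5]{MR} are the cases $f=(1,2)$, $(2,1)$ and $(1,2,1)$.

\subsection{Main result for periodic boundary conditions}
For the class
\[
\A_F^{\rm per}:=\Big\{u\in W^{1,p}_{\rm loc}(\R^d;\R^d):\ \nabla u\text{ is }\Z^d\text{-periodic},\ \int_\Omega\nabla u\di x=F\Big\}
\]
the outermost step drops out of the exponent. This is \cite[Theorem~1.9]{MR}.

\begin{theorem}[Lower bounds in the periodic case]\label{thm:per}
Under the assumptions of Theorem~\ref{thm:dir} and with $c$ as defined there, for all $\epsilon\in(0,1)$,
\[
E_\epsilon(\A_F^{\rm per})\ge c\,\epsilon^{2p/(2p+s_{\ell-1})}.
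\]
\end{theorem}

We prove both theorems at once.

\subsection{Some remarks on the argument}
Write $\chi=\sum_j\theta_jM_j$, and suppose for a moment that the elastic energy vanishes. Strain compatibility then makes $\theta_j$ independent of the variables $x_{a_{j-1}}$ and $x_{a_{j+1}}$. For $j\ge2$, the structure of the wells makes $\theta_j$ a function of $\theta_{j-1}$ and $\theta_{j+1}$. Hence $\theta_j$ does not depend on its own variable $x_{a_j}$ either.

The proof quantifies this observation. Let $\delta$ be the $L^2$-norm of $\sym\nabla u-\chi$. If $\theta_i$ is nearly constant in its own variable on the length $r$, then it is nearly constant in the neighbouring variables on lengths much smaller than $r\delta^{-f(i)/2}$. The surface energy provides the initial length, and the gains accumulate along the staircase.

This replaces the Fourier representation of the energy, the coercivity estimate, the conical multipliers and the cone reduction of \cite[Section~2.4]{MR}. The difficulties which the gauge group causes there are avoided as follows.
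\begin{itemize}
\item \emph{The two types of steps.} They differ only in the exponent in Lemma~\ref{lem:pot}. Only neighbouring steps are ever compared, so the degenerate directions need not be separated from each other.
\item \emph{The nonlinear relations.} Translates of $\chi$ still take values in $K_m$. One pointwise inequality therefore does the work of both polynomial identities in \cite{MR}, and all estimates remain linear.
\item \emph{The iteration.} We use induction over the length scale and not over the order of lamination. The terms with indices $j-1$ and $j+1$ are then treated alike.
\end{itemize}

\subsection{Relation to the literature}
The closest work is \cite{MR}. Besides the statements, we take three observations from it, all of which are proved again below. The first is the integration by parts and the use of Poincar\'e's inequality in \cite[Lemma~2.6]{MR}. It serves there only to exploit the boundary condition, while here it also drives the iteration. The second is that $\theta_{j-1}$ and $\theta_{j+1}$ determine $\theta_j$ \cite[Lemma~3.3]{MR}. The third is that the mean strain excludes the wells of order above $\ell$.

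The strategy of improving a length scale repeatedly through nonlinear relations between the entries of $\chi$ is due to R\"uland and Tribuzio \cite{RT22,RT23}, who carried it out in Fourier space. For the Tartar square, Machill \cite{M26} recently replaced their cones by stripes and obtained a linear reduction estimate using de la Vall\'ee Poussin kernels. Proposition~\ref{prop:red} can be viewed as a real-space relative of these estimates.

Playing an average of a derivative against the surface energy goes back to Kohn and M\"uller \cite{KM}. Finite differences and interpolation were used for rigidity estimates in linearized elasticity by Capella and Otto \cite{CO} and by R\"uland \cite{R16}. The two different exponents for two wells were found by Chan and Conti \cite{CC}, and Conti and Misiats \cite{CM} treat two wells in general domains by localization. For second order laminates with three wells and no gauge, real-space localization proofs are due to Lorent \cite{L} and to Hofmann, Machill and R\"uland \cite{HMR}. We are not aware of an earlier proof of Theorems~\ref{thm:dir} and~\ref{thm:per} other than the one in \cite{MR}.

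\subsection{Outline of the article}
Section~\ref{sec:prelim} constructs the potentials and derives the inequality between moduli of continuity. Section~\ref{sec:proof} completes the proof of both theorems. Section~\ref{sec:ext}, which is not needed for them, treats $p\in(1,2)$ and general domains. The Appendix verifies the description of the lamination convex hull. We do not discuss upper bounds.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:proof}, the letter $C$ denotes constants which depend only on $d$. We write $\|\cdot\|_q$ for the $L^q$-norm on the torus $\T^d=\R^d/\Z^d$, so that $\|\cdot\|_1\le\|\cdot\|_2\le\|\cdot\|_p$.

\subsection{The wells and the strain}\label{sec:wells}
Two distinct symmetric matrices are \emph{compatible} if their difference has the form $\sym(a\otimes b)$. Set $K_m^{(0)}:=K_m$, and obtain $K_m^{(j)}$ from $K_m^{(j-1)}$ by adding all segments whose end points are compatible elements of $K_m^{(j-1)}$. The wells are designed so that the following holds. We check it in the Appendix.

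\begin{lemma}[The staircase]\label{lem:hull}
Each $F\in K_m^{(\ell)}\setminus K_m^{(\ell-1)}$ has the form $F=J_{\ell-1}+\alpha M_\ell$ with $\alpha\in(0,1)$. Moreover, $\mu:=\min\{\alpha,1-\alpha\}$ satisfies $\dist(F,K_m^{(\ell-1)})\le\sqrt2\,\mu$.
\end{lemma}

Fix such an $F$, a phase indicator $\chi$ and an admissible $u$. We write
\[
F=\sum_{j=1}^mF_jM_j,\qquad \chi=\sum_{j=1}^m\theta_jM_j,\qquad \theta_j=\chi_j+\frac12\sum_{k>j}\chi_k,\qquad\theta_{m+1}:=0 .
\]
Thus $F_j\in[0,1]$, $F_\ell=\alpha$, and $F_j=0$ for $j>\ell$. On $\Omega$ let $z:=\sym\nabla u-\chi$, and extend $z$ and the $\theta_j$ periodically. The two energies enter through
\[
\delta:=\|z\|_2,\qquad P:=\sum_{j=1}^m\|D\chi_j\|_{TV(\Omega)} .
\]

In the Dirichlet case, $v:=u-Fx-b$ lies in $H^1_0(\Omega;\R^d)$, and we extend it periodically from $\Omega$. In the periodic case, $v:=u-Fx$ is itself periodic, since $v(\cdot+e_k)-v$ is constant and equal to $\int_\Omega\partial_kv\di x=0$. In both cases $v\in H^1(\T^d;\R^d)$ and
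\begin{equation}\label{eq:strain}
\sym\nabla v=\sum_{j=1}^m(\theta_j-F_j)M_j+z,\qquad\text{in particular}\qquad
\partial_{a_j}v_{a_j}=\theta_j-F_j+z_{a_ja_j}.
\end{equation}

For $I\subset\{1,\dots,d\}$ we write $v_I:=(v_k)_{k\in I}$ and $z_{In}:=(z_{kn})_{k\in I}$, and $\nabla_I$, $\dv_I$ act in the variables $(x_k)_{k\in I}$. Suppose that $\sum_{k\in I}(M_i)_{kk}=0$ for every $i$. As all $M_i$ are diagonal, \eqref{eq:strain} then gives
\begin{equation}\label{eq:block}
\dv_Iv_I=\sum_{k\in I}z_{kk},\qquad\qquad\partial_nv_I+\nabla_Iv_n=2z_{In}\quad\text{for }n\notin I .
\end{equation}

\subsection{Scalar potentials}
The next lemma removes the gauge group from the problem. It writes $\theta_j-F_j$, up to a small error, as the derivative of a function which varies slowly in the neighbouring variables.

\begin{lemma}[Potentials]\label{lem:pot}
Let $\delta\le1$. For each $j\in\{1,\dots,m\}$ there is $w_j\in H^1(\T^d)$ such that
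\begin{align}
\|\partial_{a_j}w_j-(\theta_j-F_j)\|_2&\le C\delta,\label{eq:pot1}\\
\|\partial_{a_i}w_j\|_2&\le C\delta^{f(j)/2}\qquad\text{for all }i\in\{1,\dots,m\}\text{ with }|i-j|=1.\label{eq:pot2}
\end{align}
\end{lemma}

\begin{proof}
Write $a:=a_j$.

\emph{Case 1 ($f(j)=1$):} Take $w_j:=v_a$, so that \eqref{eq:pot1} follows from \eqref{eq:strain}. Let
\[
I:=\{1,\dots,d\}\setminus\{a_i:f(i)=1\}.
\]
Since $f\in\mathcal S_m$ and $d\ge2$, this set is not empty and contains $a_i$ whenever $|i-j|=1$. It satisfies the hypothesis of \eqref{eq:block}. We multiply the second identity in \eqref{eq:block} for $n=a$ by $\nabla_Iv_a$ and use
\[
\int_{\T^d}\partial_av_I\cdot\nabla_Iv_a\di x=\int_{\T^d}(\dv_Iv_I)\,\partial_av_a\di x .
\]
This holds for smooth $v$ by two integrations by parts, and in $H^1$ by density. As $\|\dv_Iv_I\|_2\le C\delta$ and $\|\partial_av_a\|_2\le1+\delta\le2$, we obtain $\|\nabla_Iv_a\|_2^2\le2\delta\|\nabla_Iv_a\|_2+C\delta$. Therefore
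\begin{equation}\label{eq:deg}
\|\nabla_Iv_a\|_2\le C\delta^{1/2},
\end{equation}
which contains \eqref{eq:pot2}.

\emph{Case 2 ($f(j)=2$):} Now \eqref{eq:block} holds for $I:=\{a,a+1\}$. Let $\Pi$ be the Helmholtz projection in the variables $x_I$. That is, for $g\in L^2(\T^d;\R^2)$ and $\xi\in\Z^d$,
\[
\widehat{\Pi g}(\xi):=\hat g(\xi)-\frac{\xi_I\cdot\hat g(\xi)}{|\xi_I|^2}\,\xi_I ,
\]
where the last term is omitted if $\xi_I=0$. The operator $\Pi$ is a contraction on $L^2$, commutes with derivatives and annihilates $\nabla_Iv_n$. By Parseval's identity and \eqref{eq:block},
\[
\|\partial_a(v_I-\Pi v_I)\|_2\le\|\dv_Iv_I\|_2\le C\delta,\qquad
\|\partial_n\Pi v_I\|_2=2\|\Pi z_{In}\|_2\le2\delta\quad\text{for }n\notin I .
\]
Together with \eqref{eq:strain}, this shows that the first component of $\Pi v_I$ can be taken as $w_j$.
\end{proof}

\subsection{Exploiting the Dirichlet boundary conditions}

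\begin{lemma}[Size of the displacement]\label{lem:bc}
Let $\delta\le1$. In the Dirichlet case, $\|v_{a_j}\|_2\le C\delta^{f(j)/2}$ for all $j$.
\end{lemma}

\begin{proof}
Write $a:=a_j$. We use Poincar\'e's inequality $\|g\|_2\le C\|\partial_\nu g\|_2$ for $g\in H^1_0(\Omega)$ and $|\nu|\ge1$. If $f(j)=1$, the claim follows from \eqref{eq:deg}. If $f(j)=2$, the vectors $\nu_\pm:=e_a\pm e_{a+1}$ satisfy $\nu_\pm\cdot M_i\nu_\pm=0$ for all $i$. Hence $\partial_{\nu_\pm}(v\cdot\nu_\pm)=\nu_\pm\cdot z\nu_\pm$ by \eqref{eq:strain}, and so $\|v\cdot\nu_\pm\|_2\le C\delta$. Finally, $2v_a=v\cdot\nu_++v\cdot\nu_-$.
\end{proof}

\subsection{Quantitative interaction of translates}\label{sec:trans}
For $j\in\{1,\dots,m\}$ and $r>0$ define
\[
\Delta^j_hg(x):=g(x+he_{a_j})-g(x),\qquad\omega_j(r):=\sup_{|h|\le r}\|\Delta_h^j\theta_j\|_1 .
\]
So $\omega_j$ is the modulus of continuity of $\theta_j$ in its own variable. We record two elementary facts.

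First, on almost every line parallel to $e_{a_j}$, the periodic extension of $\theta_j$ creates at most one new jump per period. Its size is at most the variation of $\theta_j$ along that line inside $\Omega$. Since $\|D\theta_j\|_{TV(\Omega)}\le P$, it follows that
\begin{equation}\label{eq:BV}
\omega_j(r)\le2rP .
\end{equation}

Second, $r^{-1}\Delta^j_rw$ is the average of $\partial_{a_j}w(\cdot+he_{a_j})$ over $h\in(0,r)$, and the same average of $\theta_j$ is within $\omega_j(r)$ of $\theta_j$ in $L^1$. Thus \eqref{eq:pot1} and \eqref{eq:strain} give, for $\delta\le1$,
\begin{equation}\label{eq:avg}
\|\theta_j-F_j-r^{-1}\Delta^j_rw\|_1\le\omega_j(r)+C\delta\qquad\text{for }w=w_j\text{ and for }w=v_{a_j}.
\end{equation}

\begin{proposition}[Scale reduction]\label{prop:red}
Let $\kappa\in(0,1]$ and assume that $\eta:=\delta^{1/2}/\kappa\le1$. Then for $j\in\{2,\dots,m\}$ and $r>0$,
\begin{equation}\label{eq:red}
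\omega_j(r)\le4\,\omega_{j-1}\big(\kappa^{f(j-1)}r\big)+4\,\omega_{j+1}\big(\kappa^{f(j+1)}r\big)+C\eta ,
\end{equation}
where the term with $\omega_{j+1}$ is absent if $j=m$.
\end{proposition}

\begin{proof}
Let $|h|\le r$.

\emph{Step 1 (The nonlinear relation):} On the set $\{\chi=A_k\}$ we have the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
&k<j-1&k=j-1&k=j&k=j+1&k>j+1\\\hline
(\theta_{j-1},\theta_{j+1})&(0,0)&(1,0)&(\tfrac12,0)&(\tfrac12,1)&(\tfrac12,\tfrac12)\\
\theta_j&0&0&1&\tfrac12&\tfrac12
\end{array}
\]
The five pairs are distinct. So whenever $\theta_j$ changes, one of $\theta_{j-1}$, $\theta_{j+1}$ changes by at least $\frac12$. Hence, pointwise,
\begin{equation}\label{eq:nonlin}
|\Delta^j_h\theta_j|\le2|\Delta^j_h\theta_{j-1}|+2|\Delta^j_h\theta_{j+1}| .
\end{equation}

\emph{Step 2 (The neighbours):} Let $i\in\{j-1,j+1\}$ with $i\le m$, and put $\rho:=\kappa^{f(i)}r$. By \eqref{eq:avg} for $w_i$ on the length $\rho$,
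\[
\|\Delta^j_h\theta_i\|_1\le2\omega_i(\rho)+C\delta+\rho^{-1}\|\Delta^i_\rho\Delta^j_hw_i\|_1
\le2\omega_i(\rho)+C\delta+\frac{2r}{\rho}\|\partial_{a_j}w_i\|_1 .
\]
By \eqref{eq:pot2}, the last term is at most $C\kappa^{-f(i)}\delta^{f(i)/2}=C\eta^{f(i)}\le C\eta$. Also $\delta\le\eta$. Integrating \eqref{eq:nonlin} and inserting these bounds gives \eqref{eq:red}.
\end{proof}

\section{Proof of the lower bounds}\label{sec:proof}

Let $N:=s_\ell$ in the Dirichlet case and $N:=s_{\ell-1}$ in the periodic case. Both theorems follow from one inequality.

\begin{proposition}[Interpolation inequality]\label{prop:int}
For every $\kappa\in(0,1]$,
\begin{equation}\label{eq:int}
\mu\le C\big(\kappa^NP+\kappa^{-1}\delta^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
As $\mu\le1$, we may assume that $\eta:=\delta^{1/2}/\kappa\le1$. Then $\delta\le\eta\le1$.

\emph{Step 1 (Induction over the length scale):} We claim that for every integer $n\le s_{\ell-1}$,
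\begin{equation}\label{eq:claim}
\omega_j(\kappa^{N-n})\le C(\kappa^NP+\eta)\qquad\text{for all }j\in\{1,\dots,m\}\text{ with }s_{j-1}\ge n .
\end{equation}
For $n\le0$ this follows from \eqref{eq:BV}. Let $n\ge1$, assume the claim for all smaller integers, and let $s_{j-1}\ge n$. Then $j\ge2$, so \eqref{eq:red} applies with $r=\kappa^{N-n}$. Apart from $C\eta$, its right-hand side consists of the terms $4\omega_i(\kappa^{N-(n-f(i))})$ with $i=j\pm1$, $i\le m$. For these indices,
\[
s_{i-1}=s_i-f(i)\ge s_{j-1}-f(i)\ge n-f(i).
\]
So each of these terms is covered by the induction hypothesis for $n-f(i)$. There are at most $d$ induction steps, and hence the final constant depends only on $d$.

\emph{Step 2 (The boundary conditions):} Let $R:=\kappa^{N-s_{\ell-1}}$. We combine \eqref{eq:claim} for $j=\ell$ and $n=s_{\ell-1}$ with \eqref{eq:avg} for $w=v_{a_\ell}$ and obtain
\[
\|\theta_\ell-\alpha\|_1\le C(\kappa^NP+\eta)+R^{-1}\|\Delta^\ell_Rv_{a_\ell}\|_1 .
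\]
In the periodic case $R=1$, and the last term vanishes. In the Dirichlet case $R=\kappa^{f(\ell)}$, and by Lemma~\ref{lem:bc} the last term is at most $C\eta^{f(\ell)}\le C\eta$.

\emph{Step 3 (Conclusion):} At each point, either $\theta_\ell\in\{0,1\}$, or $\theta_\ell=\frac12$ and $\theta_{\ell+1}\ge\frac12$. In both cases
\begin{equation}\label{eq:gap}
\mu\le|\theta_\ell-\alpha|+\theta_{\ell+1}.
\end{equation}
If $\ell=m$, then $\theta_{\ell+1}=0$. If $\ell<m$, then $F_{\ell+1}=0$, and integrating the second identity in \eqref{eq:strain} over $\T^d$ gives $\int\theta_{\ell+1}\di x\le\delta\le\eta$. Thus \eqref{eq:int} follows by integrating \eqref{eq:gap} and using Step~2.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dir} and~\ref{thm:per}]
Choose $\kappa:=\epsilon^{1/(2p+N)}$ and define $\mathcal E$ by $E_\epsilon(u;\chi)=\kappa^{2p}\mathcal E$. Then
\[
P\le\epsilon^{-1}E_\epsilon(u;\chi)=\kappa^{-N}\mathcal E,\qquad
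\delta\le\|z\|_p\le\kappa^2\mathcal E^{1/p}.
\]
So \eqref{eq:int} yields $\mu\le C(\mathcal E+\mathcal E^{1/(2p)})$. Consequently $\mathcal E\ge\min\{1,(\mu/(2C))^{2p}\}$, and Lemma~\ref{lem:hull} gives $\mathcal E\ge c_0\dist(F,K_m^{(\ell-1)})^{2p}$. As $\kappa^{2p}=\epsilon^{2p/(2p+N)}$ and the pair $(u,\chi)$ was arbitrary, both theorems are proved.
\end{proof}

\section{Two extensions}\label{sec:ext}

\subsection{Subquadratic energies}
Here we use two classical results for $1<p<\infty$, both consequences of the $L^p$-boundedness of the Riesz transforms, see \cite[Chapters~4 and~5]{G}.
\begin{itemize}
\item[(R)] The Fourier multipliers $\xi_k\xi_n/|\xi|^2$, set to zero at $\xi=0$, are bounded on $L^p(\T^2)$.
\item[(K)] Korn's inequality $\|\nabla g\|_{L^p(\R^2)}\le C_p\|\sym\nabla g\|_{L^p(\R^2)}$ holds for all $g\in C_c^\infty(\R^2;\R^2)$.
\end{itemize}
If $g$ is smooth and periodic with respect to a rectangle, then (K) holds on that rectangle with the same constant. To see this, apply (K) to $\zeta(\cdot/L)g$ for a cut-off function $\zeta$, divide by $L^{2/p}$ and let $L\to\infty$.

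\begin{proposition}\label{prop:p}
Theorems~\ref{thm:dir} and~\ref{thm:per} also hold for $p\in(1,2)$.
\end{proposition}

\begin{proof}
Redefine $\delta:=\|z\|_p$, replace $L^2$ and $H^1$ by $L^p$ and $W^{1,p}$, and let constants depend on $p$. Only the proof of Lemma~\ref{lem:pot} needs attention. In Case~2, the operator $\Pi$ and the map $\dv_Iv_I\mapsto\partial_a(v_I-\Pi v_I)$ are bounded on $L^p(\T^d)$ by (R) and Fubini's theorem.

It remains to prove \eqref{eq:deg} in $L^p$. The space $\R^I$ from Case~1 is spanned by the vectors $e_{a_i}\pm e_{a_i+1}$ with $f(i)=2$ and $e_n$ with $n>s_m$. Let $\nu$ be one of them and let $\lambda>0$. We use the rescaling familiar from linear plate theory and consider, for fixed $x$,
\[
g(s,t):=(\lambda v_a,\ v\cdot\nu)(x+\lambda se_a+t\nu).
\]
This map has periods $1/\lambda$ in $s$ and $1$ in $t$, and $\partial_tg_1=\lambda\partial_\nu v_a$. We apply (K) to $g$ and integrate over $x\in\T^d$. For smooth $v$, and by density in general, this gives
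\[
\lambda\|\partial_\nu v_a\|_p\le C\big(\lambda^2\|\partial_av_a\|_p+\lambda\|e_a\cdot(\sym\nabla v)\nu\|_p+\|\nu\cdot(\sym\nabla v)\nu\|_p\big).
\]
Since $e_a\cdot M_i\nu=\nu\cdot M_i\nu=0$ for all $i$, the right-hand side is at most $C(\lambda^2+\lambda\delta+\delta)$ by \eqref{eq:strain}. Now take $\lambda=\delta^{1/2}$, or let $\lambda\to0$ if $\delta=0$.
\end{proof}

\subsection{General domains}

\begin{proposition}\label{prop:dom}
Let $p\in(1,\infty)$ and let $\Omega\subset\R^d$ be a bounded Lipschitz domain. Then the bound in Theorem~\ref{thm:dir} holds with a constant $c=c(\Omega,p,F)>0$.
\end{proposition}

\begin{proof}
After a dilation and a translation, $\overline\Omega\subset(0,1)^d$. On $(0,1)^d\setminus\Omega$ we have $v=0$. We set $\theta_j:=F_j$ and $z:=0$ there, and extend periodically. Then \eqref{eq:strain}, Lemmas~\ref{lem:pot} and~\ref{lem:bc}, and \eqref{eq:avg} are unchanged. With constants depending on $\Omega$, the bound \eqref{eq:BV} becomes $\omega_j(r)\le Cr(P+1)$.

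Inequality \eqref{eq:nonlin} can fail only if exactly one of $x$ and $x+he_{a_j}$ lies in $\Omega+\Z^d$. In $\T^d$ this happens on a set of measure at most $C|h|$. So \eqref{eq:red} acquires the additional term $Cr$. It is used only for $r\le\kappa^{f(\ell)}\le\kappa$, and we also have $\kappa^N\le\kappa$. Integrating \eqref{eq:gap} over $\Omega$, we arrive at
\[
\mu\le C\big(\kappa^NP+\kappa^{-1}\delta^{1/2}+\kappa\big).
\]
Take $\kappa=\epsilon^{1/(2p+N)}$. If $\epsilon\le\epsilon_0$ for a suitable $\epsilon_0=\epsilon_0(\Omega,p,F)>0$, the last term can be absorbed, and we conclude as before. For $\epsilon>\epsilon_0$ we use that $E_\epsilon$ is nondecreasing in $\epsilon$.
\end{proof}

In particular, for $p>1$ the upper bounds in \cite[Proposition~1.3 and Theorem~1.4]{MR}, which are stated on a cylinder and on a rotated cube, are matched by lower bounds on these same domains.

\appendix
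\section{Proof of Lemma~\ref{lem:hull}}

Let $L_j:=\{J_{j-1}+\alpha M_j:\alpha\in[0,1]\}$. This segment has end points $J_{j-1}$ and $A_j$, and midpoint $J_j$. Any two distinct points of $L_j$ are compatible, because, with $a=a_j$, the matrix $M_j$ equals $e_a\otimes e_a$ or $\sym((e_a+e_{a+1})\otimes(e_a-e_{a+1}))$.

Conversely, let $X=J_{i-1}+\alpha M_i\in L_i$ and $Y=J_{j-1}+\beta M_j\in L_j$ be compatible, with $i<j$. Then
\[
Y-X=\Big(\frac12-\alpha\Big)M_i+\frac12\sum_{i<k<j}M_k+\beta M_j
\]
has rank at most two. The indices with a nonzero coefficient are consecutive, and two consecutive indices would contribute rank at least three since $f\in\mathcal S_m$. So there is exactly one such index $k$. There are three possibilities:
\begin{itemize}
\item $k=i$ and $Y=J_i$,
\item $k=j$ and $X=J_{j-1}$,
\item $i<k<j$, $X=J_{k-1}$ and $Y=J_k$.
\end{itemize}
In each of them $X,Y\in L_k$. Thus compatible points of $L_1\cup\dots\cup L_m\supset K_m$ always lie on a common segment.

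The set $K_m\cup L_1\cup\dots\cup L_{\ell-1}$ meets $L_\ell$ exactly in its two end points, and it meets $L_k$ only in $A_k$ for $k>\ell$. By induction, $K_m^{(\ell)}=K_m\cup L_1\cup\dots\cup L_\ell$, and $K_m^{(\ell)}\setminus K_m^{(\ell-1)}$ is $L_\ell$ without its end points. These end points belong to $K_m^{(\ell-1)}$ and $|M_\ell|\le\sqrt2$, which gives the bound on the distance. \qed

\begin{thebibliography}{99}

\bibitem{B} K.~Bhattacharya, \emph{Microstructure of Martensite}, Oxford University Press, 2003.

\bibitem{CO} A.~Capella and F.~Otto, A rigidity result for a perturbation of the geometrically linear three-well problem, \emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 1632--1669.

\bibitem{CC} A.~Chan and S.~Conti, Energy scaling and domain branching in solid-solid phase transitions, in \emph{Singular Phenomena and Scaling in Mathematical Models}, Springer, 2014, 243--260.

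\bibitem{CM} S.~Conti and O.~Misiats, Scaling laws for linear-elastic two-variant martensitic phase transitions in general domains, arXiv:2611.04329 (2026).

\bibitem{G} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{HMR} T.~Hofmann, L.~Machill and A.~R\"uland, On energy scaling laws for singular perturbation problems with three-well elastic $p$-energies without gauges, arXiv:2612.03823 (2026).

\bibitem{KM} R.~V.~Kohn and S.~M\"uller, Surface energy and microstructure in coherent phase transitions, \emph{Comm. Pure Appl. Math.} \textbf{47} (1994), 405--435.

\bibitem{L} A.~Lorent, An optimal scaling law for finite element approximations of a variational problem with non-trivial microstructure, \emph{M2AN Math. Model. Numer. Anal.} \textbf{35} (2001), 921--934.

\bibitem{M26} L.~Machill, Sharper energy scaling bounds of the singularly perturbed Tartar square, arXiv:2611.09500 (2026).

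\bibitem{MR} L.~Machill and A.~R\"uland, The energy scaling behaviour of singular perturbation models of staircase type in linearized elasticity for higher order laminates, arXiv:2511.11102 (2025).

\bibitem{R16} A.~R\"uland, A rigidity result for a reduced model of a cubic-to-orthorhombic phase transition in the geometrically linear theory of elasticity, \emph{J. Elasticity} \textbf{123} (2016), 137--177.

\bibitem{RT22} A.~R\"uland and A.~Tribuzio, On the energy scaling behaviour of a singularly perturbed Tartar square, \emph{Arch. Ration. Mech. Anal.} \textbf{243} (2022), 401--431.

\bibitem{RT23} A.~R\"uland and A.~Tribuzio, On the energy scaling behaviour of singular perturbation models with prescribed Dirichlet data involving higher order laminates, \emph{ESAIM Control Optim. Calc. Var.} \textbf{29} (2023), Paper No.~68.

\end{thebibliography}

\end{document}
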